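\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Nat{\mathbb N}
\newcommand\N{\mathsf N}
\newcommand\Str{\mathsf{Str}}
\newcommand\Ord{\mathsf O}
\newcommand\W{\mathsf W}
\newcommand\op[1]{\mathsf{#1}}
\newcommand\fold{\op{fold}}
\newcommand\unfold{\op{unfold}}
\newcommand\id{\op{id}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\Stwo{\mathsf S_2}
\newcommand\TI{\Pi^1_1\text{-}\mathsf{TI}_0}
\newcommand\DC{\Sigma^1_1\text{-}\mathsf{DC}_0}

\begin{document}

\title{On the functions definable with least and greatest fixed points
  of sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}
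\maketitle

\begin{abstract}
  We determine which functions on the natural numbers can be programmed
  with finite sums, finite products, induction and coinduction, in the
  absence of function types. The arrows of the free $\mu$-bicomplete
  category, or equivalently the circular proofs of Fortier and
  Santocanale, define exactly the multiply recursive functions. When
  folds and unfolds may take parameters, as in the first-order language
  Charity, one obtains exactly the functions which are descent recursive
  below the Veblen ordinal $\varphi_\omega(0)$. If least and greatest
  fixed points may not alternate, these two classes drop to the
  primitive recursive and the multiply recursive functions respectively.
  The upper bounds come from models with two levels, in which programs
  are first interpreted as partial objects and then shown to be total.
\end{abstract}

\section{Introduction}

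Finite sums, finite products, initial algebras and final coalgebras are
the basic ingredients of inductive and coinductive data types. A category
in which they can be nested at will is called \emph{$\mu$-bicomplete} by
Santocanale~\cite{San02}, who showed that the resulting types are parity
games. Fortier and Santocanale~\cite{FS13} gave a calculus of circular
proofs with cuts whose proofs denote exactly the arrows of free
$\mu$-bicomplete categories. It is the additive part of Linear Logic with
fixed points, with one formula on each side of the sequent, and much of
non-wellfounded proof theory has grown out of it.

As a programming language this calculus is very austere. It has no
function types, its products do not distribute over its sums, and its
recursions take no parameters. It is nevertheless known to define all
primitive recursive functions~\cite{PR89,CS03}. The problem of
characterizing what it can compute is the subject of Fortier's
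thesis~\cite{For14}, which obtains lower bounds by simulating
higher-order pushdown automata. As far as we know the problem has
remained open, and the only available upper bounds come from much
stronger systems. The same question arises for the \emph{strong} data
types of Cockett and Spencer~\cite{CS95}, on which the language
Charity~\cite{CF92} is based. There, recursions take parameters, but
function types are still absent.

We answer both questions, with and without alternation of least and
greatest fixed points. The definable functions $\Nat\to\Nat$ are the
following (Theorem~\ref{th:main}).
\begin{center}
  \begin{tabular}{l|l|l}
    & alternation-free types & all types\\ \hline
    $\mu$-bicomplete & primitive recursive & multiply recursive\\
    strong data types & multiply recursive &
      descent recursive below $\varphi_\omega(0)$
  \end{tabular}
\end{center}
In particular Ackermann's function is definable by a circular proof, and
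the first-order language of strong data types defines more functions
$\Nat\to\Nat$ than G\"odel's System~$\mathsf T$.

Our method resembles the semantics of Linear Logic with fixed points of
Ehrhard and Jafarrahmani~\cite{EJ19}. They first interpret proofs as
partial maps, in a model where least and greatest fixed points coincide.
They then separate the two fixed points by a notion of totality, defined
by orthogonality, on which the interpretation of proofs does not depend.
We use a similar independence to measure expressive power. The partial level
can be described by primitive recursive means, so the whole logical
strength of a language lies in the proof that its programs are total. It
then remains to choose partial objects whose totality is as simple as
possible. We use two choices, neither of which is a coherence space:
communicating processes for $\mu$-bicomplete categories, and infinite
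trees for strong data types.

\paragraph{Contents}
Section~\ref{sec:types} presents the languages and recalls the results on
recursive functions that we need. Section~\ref{sec:proc} introduces
processes, a partial model in which $\mu$ and $\nu$ obey the same
communication rules. Section~\ref{sec:tot} equips processes with totality
and derives the upper bounds for $\mu$-bicomplete categories.
Section~\ref{sec:trees} does the same for strong data types, using trees.
Section~\ref{sec:ex} contains the programs which give the matching lower
bounds, and Section~\ref{sec:main} collects the results.

\paragraph{Related work}
The closest result is due to Curzi and Das~\cite{CD23}. They show that
intuitionistic and linear logic with fixed points, with finite or
circular proofs, define the provably total functions of
$\Pi^1_2\text{-}\mathsf{CA}_0$. They too obtain their upper bound by
formalizing a totality argument in second-order arithmetic. Their lower
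bound needs implication, and does not apply to our languages. Kuperberg,
Pinault and Pous~\cite{KPP21} treat circular proofs with function types
and lists but no greatest fixed points. They obtain the primitive
recursive functions without contraction and those of System~$\mathsf T$
with it. The recent papers~\cite{CL26,DP26} concern cut elimination and
the complexity of provability, not definable functions.

Several ingredients of our proofs are classical. The argument of
Lemma~\ref{lem:pipe} is the usual reason why winning strategies compose,
and it underlies cut elimination in~\cite{FS13} and the model
of~\cite{Cla13}. Our point is that, for these programs, it needs only
$\Sigma^0_2$-induction. The link between that scheme and conditions on
infinite words is studied in~\cite{KMPS19}, and the multiply recursive
functions also arise from size-change termination~\cite{BA02}. The Hardy
hierarchy on tree ordinals is standard~\cite{FW98}. What we add is a way
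of building large trees without parameters or distributivity.
Proposition~\ref{prop:low-af} is essentially Parsons' result on recursion
at type $\Nat\to\Nat$~\cite{Par72}, together with the known use of
streams to program Ackermann's function in Charity.
Section~\ref{sec:veblen} turns the usual well-ordering proof for the
Veblen functions into a program.

\begin{rem}
  Throughout, $\sigma$ stands for $\mu$ or $\nu$. The letters $A,B,C$
  denote closed types, and $F,G$ denote types in which only $X$ may be
  free. We write $F(A)$ for $F[A/X]$. Pairings are written
  $\langle f,g\rangle$ and copairings $[f,g]$. When we define an algebra
  by a copairing, we list its components in the order of the summands.
\end{rem}

\section{Fixed points of sums and products}\label{sec:types}

\subsection{Types and their paths}

Types are generated from variables by finite sums $\sum_{i<n}A_i$, finite
products $\prod_{i<n}A_i$ and the two binders $\mu X$ and $\nu X$. We
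write $0$ and $1$ for the empty sum and product. Each type denotes a
functor on sets, $\mu$ being interpreted by initial algebras and $\nu$ by
final coalgebras~\cite{San02}. A closed type $A$ denotes a set $\sem A$.
We set
\[
  \N=\mu X.\,1+X\qquad\text{and}\qquad\Str A=\nu Y.\,A\times Y\,.
\]

A sum or a product has one \emph{move} to each of its components. A type
$\sigma Y.D$ has one move, to its unfolding $D[\sigma Y.D/Y]$. A variable
has no move. We write $D_m$ for the target of a move $m$ from $D$. A
\emph{path} is a finite or infinite sequence of consecutive moves.

We use two standard facts (see for instance~\cite{BDS16}). Only finitely
many types are reachable from a given one. Among the types which occur
infinitely often on an infinite path, there is a unique one which is a
subformula of all the others, and it is a fixed point type. Its binder is
the \emph{polarity} of the path. A finite path has no polarity.

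\begin{lem}\label{lem:paths}
  \begin{enumerate}
  \item If $(G_i)_{i\in\Nat}$ is an infinite path, then
    $(G_i(A))_{i\in\Nat}$ is a path of the same polarity.
  \item Let $S=\sigma X.F$. An infinite concatenation of paths
    $S\to G_0(S)\to\dots\to G_k(S)$, where $F=G_0\to\dots\to G_k=X$, has
    polarity $\sigma$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Substitution preserves moves and subformulas, which gives (1). Moves
  create no free variables, so in (2) the variable $X$ is free in every
  $G_i$. Hence $S$ is a subformula of every type on the path.
\end{proof}

\begin{defi}
  A closed type is \emph{alternation-free} if no closed path reachable
  from it contains both a $\mu$-type and a $\nu$-type. In that case, a
  reachable type which lies on a cycle has a \emph{sign}: the common
  binder of the fixed point types in its strongly connected component.
\end{defi}

An infinite path from an alternation-free type eventually stays in one
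component, whose sign is the polarity of the path. For instance $\Str\N$
is alternation-free and $\mu X.\,1+\Str X$ is not.

\subsection{Plain and strong combinators}

\begin{defi}
  The \emph{plain combinators} $f:A\to B$ are generated by identities,
  composition, injections $\iota_i$, copairings, projections, pairings,
  the maps $\op{in}:F(\mu X.F)\to\mu X.F$ and
  $\op{out}:\nu X.F\to F(\nu X.F)$, and the rules
  \[
    \frac{h:F(A)\to A}{\fold(h):\mu X.F\to A}\qquad
    \frac{h:A\to F(A)}{\unfold(h):A\to\nu X.F}\,.
  \]
  The \emph{strong combinators} have in addition the distributivity maps
  $C\times\sum_iA_i\to\sum_i(C\times A_i)$ and the rules
  \[
    \frac{h:C\times F(A)\to A}{\fold_C(h):C\times\mu X.F\to A}\qquad
    \frac{h:C\times A\to F(A)}{\unfold_C(h):C\times A\to\nu X.F}\,.
  \]
  A combinator is \emph{alternation-free} if the sources and targets of
  all its subterms are.
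\end{defi}

Each combinator denotes a function $\sem f:\sem A\to\sem B$. For
$\fold_C(h)$ and $\unfold_C(h)$ one fixes $c\in\sem C$ and takes the fold
or unfold of $\sem h(c,-)$. A function $\Nat\to\Nat$ is \emph{definable}
if it is denoted by a combinator $\N\to\N$. The plain combinators
generate the arrows of the free $\mu$-bicomplete category. By the
soundness and fullness theorems of~\cite{FS13}, they denote the same
functions as circular proofs.

\subsection{Classes of recursive functions}

Define operators on functions $g:\Nat\to\Nat$ by
\[
  J_0(g)(n)=g^{n+1}(n)\qquad\text{and}\qquad
  J_{k+1}(g)(n)=J_k^{\,n+1}(g)(n)\,.
\]
Applying $J_k$ to the successor gives the function $F_{\omega^k}$ of the
fast-growing hierarchy, and $F_\omega$ is a version of Ackermann's
function. Let $\Stwo$ be the theory $\mathsf{WKL}_0$ extended with
$\Sigma^0_2$-induction. The equivalence of (1), (2) and (3) below is
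classical~\cite{Ros84,FW98}, and $\Stwo$ is conservative over
$\mathsf I\Sigma_2$ by~\cite{Haj93,Avi96}.

\begin{thm}\label{th:mr}
  For $f:\Nat\to\Nat$ the following are equivalent.
  \begin{enumerate}
  \item $f$ is multiply recursive in the sense of P\'eter.
  \item $f(n)=g(n,F_{\omega^k}(n))$ for some $k$ and some primitive
    recursive $g$.
  \item $f$ is a provably total computable function of
    $\mathsf I\Sigma_2$.
  \item $f$ is a provably total computable function of $\Stwo$.
  \end{enumerate}
\end{thm}

The theory $\Stwo$ proves the infinite pigeonhole principle. It also
proves \emph{bounded $\Pi^0_2$ comprehension}: the finite set
$\{i<k\mid\psi(i)\}$ exists for every $\Pi^0_2$ formula $\psi$.

The Veblen functions are given by $\varphi_0(\alpha)=\omega^\alpha$ and
by letting $\varphi_{k+1}$ enumerate the fixed points of $\varphi_k$. One
sets $\varphi_\omega(0)=\sup_k\varphi_k(0)$. We identify the ordinals
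below $\varphi_\omega(0)$ with their usual notations, coded so that every
number is a notation. A function $f$ is \emph{descent recursive below
  $\varphi_\omega(0)$} if there are $\alpha<\varphi_\omega(0)$ and
primitive recursive functions $g$ and $o:\Nat^2\to\alpha$ such that
\begin{equation}\label{eq:descent}
  f(n)=g(n,d(n))\,,\quad\text{where }d(n)\text{ is the least }i
  \text{ with }o(n,i+1)\geq o(n,i)\,.
\end{equation}

Let $\TI$ be $\mathsf{ACA}_0$ extended with transfinite induction for
$\Pi^1_1$ formulas along all well-orderings. It is equivalent to
$\DC$~\cite[Theorem~VIII.5.12]{Sim09}, whose proof-theoretic ordinal is
$\varphi_\omega(0)$~\cite{Can86}. We use this ordinal analysis in the
following standard form (see~\cite{FS95}).

\begin{thm}\label{th:dc}
  Every provably total computable function of $\TI$ is descent recursive
  below $\varphi_\omega(0)$.
\end{thm}

\section{Processes}\label{sec:proc}

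\subsection{Processes as a model of the plain combinators}

A process $p:A\to B$ follows a path from $A$ on its left and a path from
$B$ on its right. It chooses the moves from products on the left and from
sums on the right. Accordingly, a set of moves from $D$ is \emph{left
  admissible} if it is a singleton when $D$ is a product, and consists of
all the moves from $D$ otherwise. \emph{Right admissible} sets are defined
in the same way, with ``sum'' instead of ``product''.

\begin{defi}
  \emph{Processes} are the finite terms built by the following rules.
  \begin{itemize}
  \item $\op L(p_m)_{m\in I}:A\to B$, if $I$ is a left admissible set of
    moves from $A$ and $p_m:A_m\to B$.
  \item $\op R(p_m)_{m\in I}:A\to B$, if $I$ is a right admissible set of
    moves from $B$ and $p_m:A\to B_m$.
  \item $p;q:A\to C$, if $p:A\to B$ and $q:B\to C$.
  \item $G\{p\}:G(A)\to G(B)$, if $p:A\to B$. When $G$ is closed, $p$ may
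    be omitted and we write $\op{copy}$.
  \item $\fold(p)$ and $\unfold(p)$, typed as the plain combinators.
  \end{itemize}
\end{defi}

A process denotes a function $\sem p$ in the obvious way. The constructor
$\op L$ denotes a copairing, precomposition with a projection, or
precomposition with the unfolding bijection, according to the shape of
$A$. The constructor $\op R$ is dual, and $G\{p\}$ denotes the action of
the functor $G$ on $\sem p$. Every plain combinator translates into a
process with the same denotation. Identities become $\op{copy}$;
injections and $\op{in}$ become $\op R(\op{copy})$; projections and
$\op{out}$ become $\op L(\op{copy})$; copairings and pairings become
$\op L$ and $\op R$. We identify a plain combinator with its translation.

Each process has exactly one \emph{mode}, which is left, right or silent.
In left (resp.\ right) mode it has one transition for each move of a left
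(resp.\ right) admissible set. In silent mode it has exactly one
transition. The rules are as follows.
\begin{itemize}
\item $\op L(p_m)_{m\in I}$ is in left mode and $\op R(p_m)_{m\in I}$ is
  in right mode. The transition for the move $m$ leads to $p_m$.
\item $G\{p\}$, $\fold(p)$ and $\unfold(p)$ are silent, with transitions
  \begin{align*}
    X\{p\}&\longrightarrow p\\
    G\{p\}&\longrightarrow\op L\bigl(\op R(G_m\{p\})\bigr)_m
      &&\text{if $G$ is a sum or a fixed point}\\
    G\{p\}&\longrightarrow\op R\bigl(\op L(G_m\{p\})\bigr)_m
      &&\text{if $G$ is a product}\\
    \fold(p)&\longrightarrow\op L\bigl(F\{\fold(p)\};p\bigr)\\
    \unfold(p)&\longrightarrow\op R\bigl(p;F\{\unfold(p)\}\bigr)\,.
  \end{align*}
  In the second and third lines, $m$ ranges over all the moves from $G$,
  and the inner constructor offers the single move $m$.
\item If $q$ is in silent or right mode, then $p;q$ has the mode of $q$,
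  and goes to $p;q'$ when $q$ goes to $q'$. Otherwise, if $p$ is in
  silent or left mode, then $p;q$ has the mode of $p$, and goes to $p';q$
  when $p$ goes to $p'$. In the remaining case $p$ is in right mode and
  $q$ is in left mode. By admissibility, exactly one move $m$ from the
  middle type is offered by both. Then $p;q$ is silent and goes to
  $p_m;q_m$, where $p_m$ and $q_m$ are the results of the two
  transitions. We call this a \emph{synchronization}.
\end{itemize}

Modes and transitions are primitive recursive in the code of a process.
The constructors $\op L$, $\op R$ and $G\{-\}$ do not distinguish $\mu$
from $\nu$, and many processes run forever. An induction on $p$ gives the
following.

\begin{lem}\label{lem:sound}
  If $p$ is silent and goes to $p'$, then $\sem p=\sem{p'}$. If $p$ is in
  left (resp.\ right) mode and goes to the $p_m$, then $\sem p$ is the
  denotation of $\op L(p_m)_m$ (resp.\ of $\op R(p_m)_m$).
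\end{lem}

A \emph{run} is a finite or infinite sequence of consecutive transitions.
Its left and right moves form two paths, its \emph{left trace} and its
\emph{right trace}.

Let $p:\N\to\N$ and $n\in\Nat$. The numeral $n$ is a path of $2n+2$ moves
from $\N$ to $1$. The \emph{run of $p$ on $n$} is the maximal run whose
left moves follow this path. It is unique, since $p$ chooses all the
moves from $1+\N$ on its right. Its $t$-th state is a primitive recursive
function of $n$ and $t$. This run can stop only in right mode at the type
$1$. In that case its right trace is a numeral, which is $\sem p(n)$ by
Lemma~\ref{lem:sound}.

\subsection{Copy runs and pipelines}\label{sec:pipelines}

A \emph{copy run} is a run of $G\{p\}$ which does not continue beyond the
transition $X\{p\}\longrightarrow p$. It follows a path $(G_i)$ from $G$,
spending three transitions on each move. Its traces are $(G_i(A))$ and
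$(G_i(B))$.

A \emph{pipeline} is a process $p_1;\dots;p_k$, with any bracketing. By
induction on the bracketing, each of its transitions is one of the
following: a silent transition of one component, a synchronization of two
adjacent components, a left transition of $p_1$, or a right transition of
$p_k$. Hence a run of the pipeline induces a run of each component. It
also induces a trace on each of the \emph{boundaries} $0,\dots,k$.
Component $j$ has the trace of boundary $j-1$ on its left and that of
boundary $j$ on its right.

A run of $\fold(h)$ is a run of a pipeline which grows. A \emph{call} is
a transition from $\op L(F\{\fold(h)\};h)$ to $F\{\fold(h)\};h$ in the
leftmost component. After $k$ calls the state has the form
\[
  d\,;h_k\,;\dots;h_1\,.
\]
Here $h_i$ is the current state of a run of $h$ which started at the
$i$-th call. The \emph{driver} $d$ performs a copy run of $F\{\fold(h)\}$.
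If that run reaches $\fold(h)$, the driver makes one silent transition
and then the next call, which replaces it with a new driver and a new copy
of $h$. Symmetrically, a run of $\unfold(h)$ has states
$h_1;\dots;h_k;d$, and its calls are right moves.

All the types which occur in the runs of a given plain combinator belong
to a fixed finite set: they are reachable from the sources and targets of
its subterms.

\section{Processes with totality}\label{sec:tot}

\subsection{Totality of the plain combinators}

\begin{defi}
  A \emph{test} for $A\to B$ is a pair $(u,v)$ of paths from $A$ and from
  $B$ such that $u$ does not have polarity $\mu$ and $v$ does not have
  polarity $\nu$. A process is \emph{orthogonal} to $(u,v)$ if it has no
  infinite run with traces $u$ and $v$. It is \emph{total} if it is
  orthogonal to all tests.
\end{defi}

Call a run \emph{good} if it is finite, or its left trace has polarity
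$\mu$, or its right trace has polarity $\nu$. A process is total exactly
when all its runs are good. Goodness does not depend on any finite
initial part of a run.

In the next lemma the finite set of types is fixed outside the theory,
whereas the length $k$ of the pipeline is quantified inside it.

\begin{lem}\label{lem:pipe}
  Fix a finite set $\mathcal T$ of closed types. Then $\Stwo$ proves the
  following. If a run of a pipeline $p_1;\dots;p_k$ has all its boundary
  types in $\mathcal T$, and all the induced runs are good, then the run
  is good.
\end{lem}
\begin{proof}
  Assume that the run is infinite. By bounded $\Pi^0_2$ comprehension,
  there is a finite set consisting of the pairs $(j,D)$, with $j\leq k$
  and $D\in\mathcal T$, such that the trace of boundary $j$ makes
  infinitely many moves from $D$. From this set one reads off which
  boundaries have an infinite trace, and their polarities.

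  By the infinite pigeonhole principle, some component has an infinite
  run. This run is good, so some boundary has a polarity.

  Suppose that some boundary has polarity $\mu$, and let $j$ be the least
  one. If $j>0$, component $j$ has an infinite run whose right trace has
  polarity $\mu$. Since this run is good, boundary $j-1$ has polarity
  $\mu$, contradicting the choice of $j$. So $j=0$ and the whole run is
  good. Symmetrically, if some boundary has polarity $\nu$, the greatest
  such boundary is $k$, and the run is good.
\end{proof}

\begin{prop}\label{prop:total}
  For each plain combinator $f$, the theory $\Stwo$ proves that $f$ is
  total.
\end{prop}
\begin{proof}
  We argue by induction on the process $f$, outside the theory. Observe
  first that copy runs are good. Indeed, by Lemma~\ref{lem:paths}(1), the
  two traces of an infinite copy run have the same polarity. Either it is
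  $\mu$, on the left, or it is $\nu$, on the right. This settles the case
  of $\op{copy}$.

  If $f$ starts with $\op L$ or $\op R$, then after one transition a run
  of $f$ is a run of a subterm. If $f$ is a composition, apply
  Lemma~\ref{lem:pipe} with $k=2$.

  Let $f=\fold(h)$, and consider an infinite run. If it has infinitely
  many calls, its left trace has the form described in
  Lemma~\ref{lem:paths}(2), so it has polarity $\mu$. Otherwise, after
  the last call, it is a run of a fixed pipeline $d;h_k;\dots;h_1$. The
  run induced on $h_i$ is a final part of a run of $h$, so it is good by
  the inductive hypothesis. The run induced on $d$ is finite or is a copy
  run, so it is good as well. Lemma~\ref{lem:pipe} applies. The case of
  $\unfold(h)$ is symmetric.
\end{proof}

\begin{cor}\label{cor:up-plain}
  A function defined by a plain combinator is multiply recursive.
\end{cor}
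\begin{proof}
  The run of $f:\N\to\N$ on $n$ has a finite left trace. Its right trace
  is a path from $\N$, so it does not have polarity $\nu$. By
  Proposition~\ref{prop:total}, $\Stwo$ proves that this run is finite
  for every $n$. We conclude by Theorem~\ref{th:mr}.
\end{proof}

\subsection{The alternation-free case}

Without alternation, totality holds with a primitive recursive bound. The
\emph{cost} of a finite run is the number of its left moves from types of
sign $\mu$, plus the number of its right moves from types of sign $\nu$.

\begin{prop}\label{prop:bound}
  For each alternation-free plain combinator $f$, there is a monotone
  primitive recursive function $b$ such that every finite run of $f$ of
  cost $K$ has length at most $b(K)$.
\end{prop}
\begin{proof}
  We argue by induction on $f$. Let $c$ bound the number of types which
  occur in the runs of $f$, including the open types $G_i$ followed by
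  its copy runs.

  Consider a copy run following a path $(G_i)$. At most $c$ of the $G_i$
  lie on no cycle. If $G_i$ lies on a cycle, that cycle contains a
  $\sigma$-type. Then $G_i(A)$ and $G_i(B)$ both have sign $\sigma$, so
  one of the two corresponding moves is counted in the cost. Hence the
  length of a copy run, and of the run of a driver, is bounded by a
  linear function of its cost. This settles the case of $\op{copy}$. The
  cases of $\op L$ and $\op R$ are immediate.

  Let $f$ be a composition, a fold or an unfold, and consider a finite
  run of cost $K$. It is a run of a possibly growing pipeline. By the
  inductive hypothesis, the runs of its components, each counted from its
  creation, obey a common monotone primitive recursive bound $b_0$. If a
  fold makes at least two calls, then $\mu X.F$ lies on a cycle, so each
  call is counted in the cost. The same holds for unfolds. Hence the
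  pipeline never has more than $k=K+2$ components.

  Call a transition \emph{special} if it is a call, or if it makes a move
  on an inner boundary which leaves a strongly connected component of
  types. There are at most $k(c+1)$ special transitions. Consider a
  stretch of transitions which are not special, preceded in the run by
  $T$ transitions. During this stretch the list of components is fixed,
  and each inner boundary either sees no move or keeps a constant sign.

  Say that a component \emph{depends} on its left neighbour if the
  boundary between them has sign $\mu$ during the stretch, and on its
  right neighbour if the boundary between them has sign $\nu$. Each
  boundary gives at most one dependency. Since the components are
  arranged in a line, dependency is acyclic, and a chain of dependencies
  involves at most $k$ components.

  At the end of the stretch, the cost of the run of a component is at
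  most $T+K$ plus the lengths of the runs of the components on which it
  depends, of which there are at most two. Put $\beta(x)=b_0(T+K+2x)$. By
  induction along the dependencies, the run of each component has length
  at most $\beta^k(0)$. So the stretch has at most $k\,\beta^k(0)$
  transitions, which is a monotone primitive recursive function of $T$
  and $K$. There are at most $k(c+1)+1$ maximal stretches, and iterating
  this estimate gives $b$.
\end{proof}

\begin{cor}\label{cor:up-plain-af}
  A function defined by an alternation-free plain combinator is primitive
  recursive.
\end{cor}
\begin{proof}
  Every finite initial part of the run of $f:\N\to\N$ on $n$ has cost at
  most $2n+2$. So this run has length at most $b(2n+2)$.
\end{proof}

\section{Trees with totality}\label{sec:trees}

A strong combinator may explore several parts of its argument one after
the other, so it does not follow a single path on its left. We therefore
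change the partial level.

\begin{defi}
  A \emph{tree of type $A$} is a nonempty prefix-closed set $x$ of finite
  paths from $A$ with the following property. A path of $x$ ending in a
  sum has exactly one extension by a move in $x$, and any other path of
  $x$ has all its extensions by a move in $x$. The tree is \emph{total}
  if all its infinite branches have polarity $\nu$. For $u\in x$, we
  write $x/u$ for the subtree at $u$.
\end{defi}

Again $\mu$ and $\nu$ have the same trees, and only totality separates
them. Santocanale~\cite{San02} proved that $\sem A$ is the set of total
trees of type $A$. In this description, the structure maps of a fixed
point add or remove the initial unfolding move.

A tree is determined by its choices at sums. An oracle program $\Phi$
applied to $x$ may compute these choices only partially. We say that
\emph{$\Phi(x)$ is total} if it computes a choice at every path where one
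is needed, and the resulting tree is total. This is a $\Pi^1_1$ condition
on $x$ and on the index of $\Phi$.

Let $x$ be a tree of type $G(A)$. The \emph{slots} of $x$ are those of its
paths which are images of paths from $G$ to $X$. We write $G[\Phi](x)$ for
the result of replacing $x/u$ with $\Phi(x/u)$ at every slot $u$. A branch
of $x$ either goes through a slot or is the image of an infinite path from
$G$. So Lemma~\ref{lem:paths}(1) gives the following, provably in
$\mathsf{RCA}_0$.

\begin{lem}\label{lem:slots}
  If $x$ is total and $\Phi(x/u)$ is total for every slot $u$, then
  $G[\Phi](x)$ is total.
\end{lem}

We associate an oracle program $\Phi_f$ with each strong combinator $f$.
Composition is composition of programs, oracle calls being evaluated on
demand. The combinators for sums and products, $\op{in}$ and $\op{out}$
rearrange the first moves of a tree. Plain folds and unfolds are the case
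$C=1$ of strong ones. For $f=\fold_C(h)$ and $g=\unfold_C(h)$, the
recursion theorem provides programs such that
\begin{align}
  \Phi_f(c,x)&=\Phi_h\bigl(c,F[\Phi_f(c,-)](x')\bigr)\label{eq:fold}\\
  \Phi_g(c,a)'&=F[\Phi_g(c,-)]\bigl(\Phi_h(c,a)\bigr)\,,\label{eq:unfold}
\end{align}
where the prime removes the initial unfolding move. These programs are
defined without any reference to totality.

\begin{prop}\label{prop:trees}
  For each strong combinator $f$, the theory $\TI$ proves that $\Phi_f$
  maps total trees to total trees. If $f$ is alternation-free, then
  $\Stwo$ proves it.
\end{prop}
\begin{proof}
  We argue by induction on $f$, outside the theory. Only folds and
  unfolds need an argument. We first work in $\TI$.

  Let $f=\fold_C(h)$, and let $c$ and $x$ be total. Define the
  \emph{nodes} of $x$ as follows. The empty path is a node. If $u$ is a
  node and $v$ is a slot of $(x/u)'$, then $u$ followed by the unfolding
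  move and by $v$ is a node, called a \emph{child} of $u$. By
  Lemma~\ref{lem:paths}(2), an infinite sequence of successive children
  would give a branch of $x$ of polarity $\mu$. So the nodes form a
  well-founded tree, and we may use $\Pi^1_1$ transfinite induction along
  its Kleene--Brouwer ordering.

  We show in this way that $\Phi_f(c,x/u)$ is total for every node $u$.
  If this holds for the children of $u$, then
  $F[\Phi_f(c,-)]((x/u)')$ is total by Lemma~\ref{lem:slots}. We conclude
  by~\eqref{eq:fold} and the inductive hypothesis on $h$.

  Let $g=\unfold_C(h)$, and let $c$ and $a$ be total. For a finite
  sequence $w$ of paths, define a program $a_w$ with oracles $c$ and $a$
  by $a_\varepsilon=a$ and $a_{w,v}=\Phi_h(c,a_w)/v$. Say that the empty
  sequence is \emph{legal}, and that $(w,v)$ is legal if $w$ is legal and
  a finite computation shows that $v$ is a slot of $\Phi_h(c,a_w)$. This
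  is a $\Sigma^0_1$ condition. By $\Pi^1_1$ induction on $n$, using the
  hypothesis on $h$, the tree $a_w$ is total for every legal $w$ of
  length $n$. Hence $\Phi_h(c,a_w)$ is total for every legal $w$.

  By~\eqref{eq:unfold}, $\Phi_g(c,a)$ is obtained by grafting the trees
  $\Phi_h(c,a_w)$ onto one another at their slots, with an unfolding move
  before each of them. So it is a tree. A branch which goes through
  infinitely many slots has polarity $\nu$ by Lemma~\ref{lem:paths}(2).
  Any other infinite branch ends with a branch of some $\Phi_h(c,a_w)$
  which avoids the slots. It has polarity $\nu$ by
  Lemma~\ref{lem:paths}(1).

  Assume now that the combinator is alternation-free, and work in
  $\Stwo$. By weak K\"onig's lemma, a tree is total if and only if, for
  each of its paths $u$ ending in a type of sign $\mu$, only finitely
  many extensions of $u$ stay in the component of that type. Therefore
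  ``$\Phi(x)$ is total'' is equivalent to a $\Pi^0_2$ formula. The
  induction on $n$ used for unfolds is then a $\Pi^0_2$ induction. For
  folds, the nodes are paths from $\mu X.F$ to itself, so they stay in
  one component and there are finitely many of them. The transfinite
  induction becomes a downward $\Pi^0_2$ induction on the length of
  nodes. Both inductions are available in $\Stwo$.
\end{proof}

\begin{cor}\label{cor:up-strong}
  A function defined by a strong combinator is descent recursive below
  $\varphi_\omega(0)$. If the combinator is alternation-free, the
  function is multiply recursive.
\end{cor}
\begin{proof}
  On total trees, the programs $\Phi_f$ satisfy the equations which
  characterize the functions $\sem f$. So $\Phi_f$ computes $\sem f$, by
  induction on $f$ and uniqueness of folds and unfolds. The total trees
  of type $\N$ are the numerals. We conclude by
  Proposition~\ref{prop:trees} and Theorems~\ref{th:dc} and~\ref{th:mr}.
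\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Some data types}

Sections~\ref{sec:copower} and~\ref{sec:hardy} use only plain combinators.

\subsubsection{Tuples of integers}\label{sec:copower}
The type $\N\times\N$ is of little use here, since a plain combinator can
read only one of its components at a time. One uses instead
$\N\cdot A=\mu X.\,A+X$, which denotes $\Nat\times\sem A$. Its
constructors are $z:a\mapsto(0,a)$ and $s:(n,a)\mapsto(n+1,a)$. Given
$f:A\to B$ and $h:B\to B$, the combinator $\fold[f,h]$ maps $(n,a)$ to
$h^n(f(a))$. In particular $\N\cdot f=\fold[z\circ f,s]$ maps $(n,a)$ to
$(n,f(a))$. The next result is known~\cite{PR89,CS03}; we recall its short
proof.

\begin{prop}\label{prop:low-pr}
  Set $\N^0=1$ and $\N^{k+1}=\N\cdot\N^k$. Every primitive recursive
  function $\Nat^k\to\Nat^l$ is denoted by an alternation-free plain
  combinator $\N^k\to\N^l$.
\end{prop}
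\begin{proof}
  The three combinators
  \[
    \fold[\id,\id]\,,\qquad\fold[z\circ z,\ s\circ(\N\cdot s)]\,,\qquad
    \fold[\N\cdot z,\ \N\cdot s]
  \]
  denote respectively $(n,a)\mapsto a$, $(n,a)\mapsto(n,n,a)$ and
  $(n,m,a)\mapsto(m,n,a)$. With $\N\cdot-$, they allow us to erase,
  duplicate and permute coordinates. So the definable maps are closed
  under tupling. They contain zero and the successor, and are closed
  under composition and under iteration on tuples. This gives primitive
  recursion.
\end{proof}

\subsubsection{Streams}
The type $\Str A$ denotes $\sem A^\Nat$. It has destructors $\op{hd}$ and
$\op{tl}$, and it acts on combinators by
$\Str f=\unfold\langle f\circ\op{hd},\op{tl}\rangle$. For $h:A\to A$,
define
\begin{align*}
  \op{orbit}(h)&=\unfold\langle\id,h\rangle:A\to\Str A\\
  \op{diag}&=\unfold\langle\op{hd}\circ\op{hd},\
    \Str(\op{tl})\circ\op{tl}\rangle:\Str(\Str A)\to\Str A\,.
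\end{align*}
They denote $a\mapsto(h^n(a))_n$ and $r\mapsto(r(n)(n))_n$. If
$e:1\to\Str\N$ denotes a sequence, then $\op{hd}\circ\fold[e,\op{tl}]$
denotes the same sequence as a function $\N\to\N$.

\subsection{Representing the multiply recursive functions}
\label{sec:hardy}

The direct definition of $J_k(g)$ uses $g$ many times in succession, which
a plain combinator cannot do with its argument. We work instead with
trees which describe how $g$ is to be used. Let
\[
  \Ord(A)=\mu X.\,A+X+\Str X\,,
\]
with constructors $\op{leaf}$, $\op{suc}$ and $\op{lim}$. For
$g:\Nat\to\Nat$, define a function
$\op{ev}_g:\sem{\Ord(A)}\times\Nat\to\sem A\times\Nat$ by
\[
  \op{ev}_g(\op{leaf}\,a,n)=(a,n),\quad
  \op{ev}_g(\op{suc}\,t,n)=\op{ev}_g(t,g(n)),\quad
  \op{ev}_g(\op{lim}\,r,n)=\op{ev}_g(r(n),n).
\]
This function is only a tool for the proof, not a combinator.

\begin{lem}\label{lem:expand}
  For every $k$ and every closed type $A$, there is a plain combinator
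  $E_k^A:A\to\Ord(A)$ such that $\op{ev}_g(E_k^A(a),n)=(a,J_k(g)(n))$ for
  all $g$, $a$ and $n$.
\end{lem}
\begin{proof}
  We argue by induction on $k$, for all $A$ simultaneously. Take
  \[
    E_0^A=\op{lim}\circ\op{orbit}(\op{suc})\circ\op{suc}\circ\op{leaf}\,.
  \]
  Its $n$-th subtree is $\op{suc}^{n+1}(\op{leaf}\,a)$, on which
  $\op{ev}_g$ yields $(a,g^{n+1}(n))$.

  For the inductive step, let
  $\op{join}=\fold[\id,\op{suc},\op{lim}]:\Ord(\Ord(A))\to\Ord(A)$. An
  induction on $t$ shows that
  $\op{ev}_g(\op{join}\,t,n)=\op{ev}_g(\op{ev}_g(t,n))$. Define
  \[
    M=\fold\bigl[\op{leaf},\ \op{join}\circ E_k^{\Ord(A)},\
    \op{lim}\bigr]:\Ord(A)\to\Ord(A)\,.
  \]
  We claim that $\op{ev}_g(M\,t,n)=\op{ev}_{J_k(g)}(t,n)$. This is proved
  by induction on $t$, the only nontrivial case being
  \begin{align*}
    \op{ev}_g(M(\op{suc}\,t),n)
    &=\op{ev}_g\bigl(\op{ev}_g(E_k^{\Ord(A)}(M\,t),n)\bigr)
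     =\op{ev}_g(M\,t,J_k(g)(n))\\
    &=\op{ev}_{J_k(g)}(t,J_k(g)(n))
     =\op{ev}_{J_k(g)}(\op{suc}\,t,n)\,.
  \end{align*}
  Now take
  $E_{k+1}^A=\op{lim}\circ\op{orbit}(M)\circ M\circ\op{suc}\circ\op{leaf}$.
  Applying the claim $n+1$ times, we get
  \[
    \op{ev}_g(E_{k+1}^A(a),n)
    =\op{ev}_g(M^{n+1}(\op{suc}(\op{leaf}\,a)),n)
    =(a,J_k^{\,n+1}(g)(n))\,.\qedhere
  \]
\end{proof}

\begin{prop}\label{prop:low-mr}
  Every multiply recursive function is defined by a plain combinator.
\end{prop}
\begin{proof}
  Let $\op{nats}=\op{orbit}(s)\circ z:1\to\Str\N$ and
  \[
    H=\fold[\op{nats},\op{tl},\op{diag}]:\Ord(1)\to\Str\N\,.
  \]
  By induction on $t$, the number $H(t)(n)$ is the second component of
  $\op{ev}_g(t,n)$, where $g$ is the successor. By
  Lemma~\ref{lem:expand}, $H\circ E_k^1$ denotes the sequence
  $F_{\omega^k}$. So this function is denoted by a plain combinator
  $f_k:\N\to\N$. Duplication followed by $\N\cdot f_k$ denotes
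  $n\mapsto(n,F_{\omega^k}(n))$. We conclude by
  Proposition~\ref{prop:low-pr} and Theorem~\ref{th:mr}(2).
\end{proof}

\subsection{Programming with strong combinators}\label{sec:veblen}

With strong combinators, $\Str A$ behaves as a type of functions from $\N$
to $A$. Application $\N\times\Str A\to A$ iterates $\op{tl}$, with the
stream as a parameter. The abstraction of $h:C\times\N\to A$ is a strong
unfold whose state is a counter starting from $0$. Distributivity gives
definitions by cases, and strong folds give primitive recursion with
parameters. We may therefore use first-order functional notation, with
$\lambda$-abstraction over variables of type $\N$.

\begin{prop}\label{prop:low-af}
  Every multiply recursive function is defined by an alternation-free
  strong combinator.
\end{prop}
\begin{proof}
  The equations for $J_k$ define combinators $\Str\N\to\Str\N$. The
  operator $J_0$ uses iteration at the type $\N$, and $J_{k+1}$ uses
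  iteration of $J_k$ at the type $\Str\N$. All the types involved are
  finite sums and products of $\N$ and $\Str\N$, so they are
  alternation-free. We conclude by Theorem~\ref{th:mr}(2).
\end{proof}

Let $\W=\mu X.\,1+\Str X$, with constructors $\op{nil}$ and $\op{node}$.
For $t\in\sem\W$ and $\alpha<\varphi_\omega(0)$, define $t\Vdash\alpha$ by
induction on $t$:
\begin{itemize}
\item $\op{nil}\Vdash\alpha$ if $\alpha=0$;
\item $\op{node}(r)\Vdash\alpha$ if $r(\beta)\Vdash\beta$ for all
  $\beta<\alpha$.
\end{itemize}
If $t\Vdash\alpha$ and $\beta\leq\alpha$, then $t\Vdash\beta$. Hence
$t^+=\op{node}(\lambda\beta.\,t)$ satisfies $t^+\Vdash\alpha+1$.

Addition is obtained by a fold on the last argument:
\begin{align*}
  \op{add}(\alpha,t,\op{nil})&=t\\
  \op{add}(\alpha,t,\op{node}\,r)&=\op{node}\bigl(\lambda\beta.\
    \text{if }\beta<\alpha\text{ then }t\text{ else }
    \op{add}(\alpha,t,r(\beta-\alpha))\bigr)\,,
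\end{align*}
where $\alpha+(\beta-\alpha)=\beta$. By induction on $t'$, if
$t\Vdash\alpha$ and $t'\Vdash\alpha'$, then
$\op{add}(\alpha,t,t')\Vdash\alpha+\alpha'$.

\begin{lem}\label{lem:veblen}
  For every $k$ there is a strong combinator $V_k:\W\to\W$ such that
  $t\Vdash\alpha$ implies $V_k(t)\Vdash\varphi_k(\alpha)$.
\end{lem}
\begin{proof}
  Put $\psi_0(\xi)=\xi+\xi$ and $\psi_{k+1}=\varphi_k$. For
  $\beta\geq\varphi_k(0)$, let $p(\beta)$ be the greatest $\gamma$ such
  that $\varphi_k(\gamma)\leq\beta$, and put
  $\xi(\beta)=\varphi_k(p(\beta))+1$. For $\beta<\varphi_k(0)$, put
  $\xi(\beta)=0$. By the definition of the Veblen functions, there is a
  number $n(\beta)$ such that
  \[
    \beta\leq\psi_k^{\,n(\beta)}(\xi(\beta))\,.
  \]
  The functions $p$, $\xi$ and $n$ are read off the normal form of
  $\beta$, and are primitive recursive.

  We argue by induction on $k$. Define $P:\N\times\W\to\N\times\W$ by
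  $P(\xi,t)=(\xi+\xi,\op{add}(\xi,t,t))$ if $k=0$, and by
  $P(\xi,t)=(\varphi_{k-1}(\xi),V_{k-1}(t))$ otherwise. If $t\Vdash\xi$,
  then $P(\xi,t)=(\psi_k(\xi),t')$ with $t'\Vdash\psi_k(\xi)$. Define
  $V_k$ by the fold
  \[
    V_k(t)=\op{node}\bigl(\lambda\beta.\
    \pi_1(P^{\,n(\beta)}(\xi(\beta),t_\beta))\bigr)\,.
  \]
  Here $\pi_1$ is the projection onto $\W$. We take
  $t_\beta=V_k(r(p(\beta)))^+$ if $t=\op{node}(r)$ and
  $\beta\geq\varphi_k(0)$, and $t_\beta=\op{nil}$ otherwise.

  We check the property by induction on $t$. Let $t\Vdash\alpha$ and
  $\beta<\varphi_k(\alpha)$. If $\beta<\varphi_k(0)$, then
  $t_\beta=\op{nil}\Vdash0=\xi(\beta)$. Otherwise $p(\beta)<\alpha$, so
  $t=\op{node}(r)$ with $r(p(\beta))\Vdash p(\beta)$, and
  $t_\beta\Vdash\xi(\beta)$ by the inductive hypothesis. In both cases
  the $\beta$-th subtree $t'$ of $V_k(t)$ satisfies
  $t'\Vdash\psi_k^{\,n(\beta)}(\xi(\beta))$, and hence $t'\Vdash\beta$.
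\end{proof}

\begin{prop}\label{prop:low-veblen}
  Every function which is descent recursive below $\varphi_\omega(0)$ is
  defined by a strong combinator.
\end{prop}
\begin{proof}
  Let $\alpha$, $g$, $o$ and $d$ be as in~\eqref{eq:descent}, and choose
  $k$ such that $\alpha\leq\varphi_k(0)$. Define
  $D:\N\times\W\to\Str\N$ by a strong fold:
  \begin{align*}
    D(n,\op{nil})&=\lambda i.\,i\\
    D(n,\op{node}\,r)&=\lambda i.\ \text{if }o(n,i+1)<o(n,i)
      \text{ then }D(n,r(o(n,i+1)))(i+1)\text{ else }i\,.
  \end{align*}
  By induction on $t$, if $t\Vdash o(n,i)$ then $D(n,t)(i)$ is the least
  $j\geq i$ such that $o(n,j+1)\geq o(n,j)$. By Lemma~\ref{lem:veblen} we
  have $V_k(\op{nil})\Vdash o(n,0)$ for every $n$. Hence
  $d(n)=D(n,V_k(\op{nil}))(0)$, and $g(n,d(n))$ is definable.
\end{proof}

\section{The definable functions}\label{sec:main}

\begin{thm}\label{th:main}
  A function $\Nat\to\Nat$ is defined by
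  \begin{enumerate}
  \item an alternation-free plain combinator if and only if it is
    primitive recursive;
  \item a plain combinator if and only if it is multiply recursive;
  \item an alternation-free strong combinator if and only if it is
    multiply recursive;
  \item a strong combinator if and only if it is descent recursive below
    $\varphi_\omega(0)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  For (1), use Corollary~\ref{cor:up-plain-af} and
  Proposition~\ref{prop:low-pr}. For (2), use
  Corollary~\ref{cor:up-plain} and Proposition~\ref{prop:low-mr}. For (3)
  and (4), use Corollary~\ref{cor:up-strong} with
  Propositions~\ref{prop:low-af} and~\ref{prop:low-veblen}.
\end{proof}

The same characterization holds for the infinite objects which circular
proofs can produce. We state it for the type $\mathsf B=\nu X.\,X+X$ of
infinite binary words.

\begin{cor}
  The circular proofs of~\cite{FS13} from $\N$ to $\N$ denote exactly the
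  multiply recursive functions. Those from $1$ to $\mathsf B$ denote
  exactly the multiply recursive binary words.
\end{cor}
\begin{proof}
  The first statement is Theorem~\ref{th:main}(2). The first letter and
  the tail of a word are given by plain combinators $\mathsf B\to\N$ and
  $\mathsf B\to\mathsf B$. Iterating the tail turns a definable word into
  a definable function, which is multiply recursive.

  Conversely, let $\chi:\Nat\to\{0,1\}$ be multiply recursive. The map
  $n\mapsto(\chi(n),n+1)$ is denoted by a plain combinator
  $\N\to\N\cdot\N$. Composing it with
  $\fold[\iota_0,\ \iota_1\circ[\id,\id]]:\N\cdot\N\to\N+\N$ gives a
  coalgebra whose unfold maps $0$ to the word $\chi$.
\end{proof}

\begin{rem}
  The alternating types used in Section~\ref{sec:ex} are built from
  $\Ord(A)$ and $\W$. In both, the only alternation is a stream of
  recursive occurrences under a $\mu$. So in each of the two languages a
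  single alternation strictly enlarges the class of definable functions,
  and further alternations add no function.
\end{rem}

\section{Conclusion}

Separating partial objects from their totality reduces the question of
expressive power to a question about one predicate. For plain combinators
this predicate speaks of the polarities of finitely many paths, which
$\Sigma^0_2$-induction can handle. For strong combinators it is
$\Pi^1_1$, and it becomes $\Pi^0_2$ without alternation. In each case the
induction used to establish totality is matched exactly by programs.

Two questions remain. We have not determined the functions obtained by
adding distributivity to the plain combinators without adding parameters
to folds and unfolds. Theorem~\ref{th:main} only places them between the
classes in (2) and (4). It would also be interesting to refine the
theorem level by level, by relating the nesting depth of folds and unfolds
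to the index $k$ of $F_{\omega^k}$ and of $\varphi_k$.

\end{document}
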